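\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{ex}[defin]{Example}
\theoremstyle{plain}
\newtheorem{theo}[defin]{Theorem}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Fix}{Fix}

\title[Tits alternative with bounded entropy]{Discrete groups of Gromov hyperbolic spaces with bounded entropy: a quantitative Tits alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a quantitative Tits alternative for discrete groups of isometries of arbitrary geodesic $\delta$-hyperbolic spaces. The constants depend only on the product of $\delta$ with the entropy of the group and, when there is torsion, on one algebraic invariant, whose contribution we determine up to an absolute factor. No packing, convexity or cocompactness is assumed. One of the free generators can be any element of infinite order, and it is not raised to a power. We also obtain a Margulis lemma and a collar lemma under the entropy bound alone.
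\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to remove the convexity, packing and torsion hypotheses from the quantitative Tits alternative of Cavallucci and Sambusetti \cite{CS21}, and to strengthen its conclusion. We consider a discrete group $\Gamma$ of isometries of a geodesic $\delta$-hyperbolic space $X$, not necessarily proper. Our only geometric assumption is an upper bound for the scale-invariant quantity $\delta\cdot\Ent(\Gamma,X)$, where
$$\Ent(\Gamma,X)=\limsup_{r\to+\infty}\frac1r\log\#\{g\in\Gamma \mid d(x,gx)\le r\}$$
is the \emph{entropy}, or critical exponent, of the action.

\vspace{2mm}
A quantitative Tits alternative asks for free generators among the words of bounded length in a given generating set. For hyperbolic groups, results of this kind go back to Delzant \cite{Del96}, Koubi \cite{Kou98} and Arzhantseva--Lysenok \cite{AL06}, with bounds depending on the group. Uniform bounds for free \emph{semigroups} were found by Breuillard--Fujiwara \cite{BF21} and by Besson--Courtois--Gallot--Sambusetti \cite{BCGS17}, under a packing or doubling condition. In \cite{BCGS17} this condition is deduced from an entropy bound, but only for cocompact actions and with constants depending on the diameter of the quotient. Free \emph{subgroups} with a prescribed generator, up to a bounded power, were obtained by Dey--Kapovich--Liu \cite{DKL19} for Hadamard manifolds of pinched negative curvature.

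The closest result to ours is Theorem 1.1 of \cite{CS21}. There $X$ is complete, $\delta$-hyperbolic and $P_0$-packed at scale $r_0$, and it carries a geodesically complete convex bicombing. If $a,b$ preserve the bicombing and generate a discrete non-elementary group, with $a$ non-elliptic, that theorem gives $N=N(P_0,r_0,\delta)$ and a word $w(a,b)$ of length at most $N$ which generates a free semigroup with one of $a^{\pm N}$. If the group is torsion-free, it gives such a word with $\langle a^N,w\rangle$ free.

\vspace{2mm}
To allow torsion we use a variant of an invariant of Coulon \cite{Cou16}. For non-elementary $\Gamma$, let $\nu(\Gamma)$ be the supremum of the integers $m\geq0$ for which there exist $u,h\in\Gamma$ such that
$$\langle u,h\rangle \text{ is non-elementary, and } \langle h^iuh^{-i}\mid 0\le i<m\rangle \text{ is finite.}$$
It vanishes if $\Gamma$ is torsion-free. It is at most $\log_2 q$ if the finite subgroups of $\Gamma$ have order at most $q$, and at most $\dim X$ if $X$ is a Hadamard manifold (Proposition \ref{prop-nu}).

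\begin{theo}[Free subgroup theorem under an entropy bound]\label{main}${}$\\
For every $\kappa>0$ there is an integer $N=N(\kappa)$ with the following property. Let $X$ be a geodesic $\delta$-hyperbolic space, $\delta>0$, and let $\Gamma$ be a discrete group of isometries of $X$ with $\delta\cdot\Ent(\Gamma,X)\le\kappa$. Let $S\subset\Gamma$ be a finite symmetric set generating a non-elementary subgroup. Then there is a hyperbolic element $w\in S^N$ such that:
\begin{itemize}
\item[(i)] for every $a\in\Gamma$ of infinite order with $\langle a,w\rangle$ non-elementary, one of the pairs $\{a,w\}$, $\{a,w^{-1}\}$ freely generates a free semigroup;
\item[(ii)] if $\Gamma$ is torsion-free, then for every $a\in\Gamma$ which does not commute with $w$, the pair $\{a,w\}$ is a basis of a free group.
\end{itemize}
Moreover, whenever $\nu=\nu(\Gamma)$ is finite:
\begin{itemize}
\item[(iii)] there are $w_1,w_2,w_3\in S^{N+33\nu}$ such that, for every $a\in\Gamma$ of infinite order, one of the pairs $\{a,w_i\}$ is a basis of a free group. If $a$ is hyperbolic, $i$ can be chosen so that, in addition, the orbit maps of $\langle a,w_i\rangle$ are quasi-isometric embeddings.
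\end{itemize}
\end{theo}

In the setting of \cite{CS21} one has $\Ent(\Gamma,X)\le\log(1+P_0)/r_0$, by Lemma 6.2 of that paper. Also, (i) and (ii) remain true for the conjugates of $w$, and for a suitable $s\in S$ every $a$ of infinite order generates a non-elementary group with $w$ or with $sws^{-1}$. So Theorem \ref{main} contains the theorem of \cite{CS21}, with $a$ in place of $a^{\pm N}$. Part (iii) contains in the same way the theorem of \cite{DKL19}, including the case of groups with torsion, whose proof is questioned in \cite{CS21}.

Notice that the words $w,w_i$ are chosen \emph{before} $a$, and that $a$ may have arbitrary length. In this respect the theorem is a uniform version, for a single element, of the property $P_{naive}$ studied by Abbott and Dahmani \cite{AD19}.

\vspace{2mm}
The entropy bound cannot be dropped, even for torsion-free hyperbolic groups (Example \ref{ex-entropy}). It is also known that torsion can obstruct the existence of short free bases \cite[Proposition 12.2]{BF21}. The next result measures this obstruction for each individual group. Let $\mathcal N(\Gamma)$ be the least $n\le\infty$ such that, for every finite symmetric $S\subset\Gamma$ generating a non-elementary subgroup, $S^n$ contains a basis of a free group of rank two.

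\begin{theo}[Sharp dependence on torsion]\label{sharp}${}$\\
If $\Gamma$ is discrete and non-elementary, and $\delta\cdot\Ent(\Gamma,X)\le\kappa$, then
$$\tfrac12\,\nu(\Gamma)\le\mathcal N(\Gamma)\le33\,\nu(\Gamma)+N(\kappa).$$
In particular $\mathcal N(\Gamma)$ is finite if and only if $\nu(\Gamma)$ is finite.
\end{theo}

The first step of the proof is a Margulis lemma. In contrast with those of \cite{BGT12} and \cite{BCGS17}, it requires neither a packing or doubling condition nor a compact quotient.

\begin{cor}\label{cor-margulis}
For every $\kappa>0$ there is $\varepsilon=\varepsilon(\kappa)>0$ with the following property. If $\Gamma$ is discrete, $\Ent(\Gamma,X)\le H$ and $0<\delta H\le\kappa$, then for every $x\in X$ the elements of $\Gamma$ which move $x$ by at most $\varepsilon/H$ generate a virtually nilpotent group.
\end{cor}

For instance, a discrete group of isometries of a CAT$(-1)$ space has a Margulis constant depending only on an upper bound for its critical exponent. This applies to real hyperbolic spaces of every dimension, finite or not, although the infinite-dimensional one has no Margulis constant of its own \cite{DSU17}. We also extend to our setting the growth and systolic estimates behind Corollaries 1.2 and 1.3 of \cite{CS21}.

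\begin{cor}\label{cor-collar}
Let $\Gamma$ be discrete, with $\Ent(\Gamma,X)\le H$ and $\delta H\le\kappa$, and put $N'=N(\kappa)+2$.
\begin{itemize}
\item[(i)] Every finitely generated non-elementary subgroup of $\Gamma$ has algebraic entropy at least $(\log2)/N'$.
\item[(ii)] Let $a,b\in\Gamma$ generate a non-elementary group, with $a$ of infinite order. If both move $x$ by at most $r$, then $d(x,ax)\ge H^{-1}e^{-N'Hr}$.
\end{itemize}
\end{cor}

The proof has two main ingredients. The first is that an entropy bound forces an \emph{orbit} to be packed near the axis of a short hyperbolic element (Proposition \ref{packing}). This is a counting argument in the spirit of \cite{Coo93} and \cite{BCGS17}. It makes the theorem of Breuillard--Green--Tao \cite{BGT12} available, and we combine that theorem with the Bochi inequality as in \cite{BF21}.

The second ingredient replaces convexity. In \cite{DKL19} and \cite{CS21} long overlaps of axes are excluded by finding commutators with displacement below the Margulis constant, whereas here every estimate carries an error of size $\delta$. We measure instead the \emph{flux} of an orbit through a long segment. It is additive up to an arbitrarily small error (Proposition \ref{segment}). The flux imitates the transfer homomorphism of a commensurating action, and its cut-off is inspired by the cylinders of Rips and Sela \cite{RS95}. The passage from there to a bound on overlaps in terms of $\nu$ follows Coulon \cite{Cou16}.

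\vspace{2mm}
We do not determine the growth of $N(\kappa)$. The proof gives
$$N(\kappa)\le\big(Ce^{\kappa}\, n(Ce^{C\kappa})\big)^C,$$
where $C$ is absolute and $n(\cdot)$ is the function in Theorem \ref{BGT}, for which \cite{BGT12} gives no explicit bound. Quasipolynomial versions of the theorem of \cite{BGT12} have recently been announced \cite{Gup26}, \cite{JT26}, but we do not use them.

\subsection{Notation}
We write $\Sigma_r(x)=\{g\in\Gamma\mid d(x,gx)\le r\}$, and call $\Gamma$ \emph{discrete} if these sets are finite. For proper $X$ this is the usual notion. Symmetric subsets $S$ are always understood to contain the identity, so $S^n$ is the set of words of length at most $n$. The \emph{asymptotic displacement} of an isometry and the \emph{joint displacement} of a finite set are
$$\|g\|=\lim_{n\to+\infty}\frac{d(x,g^nx)}n,\qquad L(S)=\inf_{x\in X}\max_{s\in S}d(x,sx).$$
A \emph{line} is an isometric embedding $\gamma\colon\mathbb R\to X$, and $\gamma^\pm\in\partial X$ are its endpoints. The symbols $C$ and $O(1)$ stand for absolute constants.

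\section{Basics of Gromov hyperbolic spaces}

We write $(y,z)_x=\frac12(d(x,y)+d(x,z)-d(y,z))$. The space $X$ is $\delta$-hyperbolic if
$$(x,z)_v\ge\min\{(x,y)_v,(y,z)_v\}-\delta$$
for all $x,y,z,v\in X$, or equivalently
\begin{equation}\label{four}
d(x,y)+d(z,v)\le\max\{d(x,z)+d(y,v),\,d(x,v)+d(y,z)\}+2\delta.
\end{equation}
General references are \cite{Gro87}, \cite{CDP90} and, for non-proper spaces, \cite{DSU17}.

Our statements are invariant under rescaling. The standard estimates \eqref{proj1}--\eqref{bochi} below involve only absolute multiples of $\delta$, so we adopt the following normalization.

\vspace{1mm}
\noindent\emph{From now on $\delta=\delta_0\le\frac1{100}$ is an absolute constant, small enough for these estimates to hold as written, and $\Gamma$ is a discrete group of isometries of $X$ with $\Ent(\Gamma,X)\le H:=\kappa/\delta_0$.}
\vspace{1mm}

We also assume that the two fixed points of each hyperbolic element $h\in\Gamma$ are joined by a line. This is no restriction. Indeed, a pointed ultrapower of $X$ is geodesic and $\delta$-hyperbolic, and contains $X$ isometrically and equivariantly. In it the segments $[h^{-n}x,h^nx]$ have a limit line.

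\subsection{Projections}
Fix a line $\gamma$. For $y\in X$ put $\rho(y)=d(y,\gamma)$, and choose $\pi(y)\in\mathbb R$ with $d(y,\gamma(\pi(y)))=\rho(y)$. We add a subscript when the line must be specified, and we transport these choices by isometries: $\pi_{g\gamma}(gy)=\pi_\gamma(y)$. The basic estimates are (see \cite[Chapter 10]{CDP90})
\begin{align}
d(y,\gamma(t))&\ge\rho(y)+|\pi(y)-t|-1,\label{proj1}\\
d(y,z)&\ge\rho(y)+|\pi(y)-\pi(z)|+\rho(z)-1\quad\text{if }|\pi(y)-\pi(z)|\ge1.\label{proj2}
\end{align}
The opposite inequalities, without the term $-1$, follow from the triangle inequality.

\begin{lemma}\label{lemma-proj}
Let $\gamma,\gamma'$ be lines, with projections $\pi,\pi'$, and let $y,z\in X$.
\begin{itemize}
\item[(a)] We have $|\pi(y)-\pi(z)|\le d(y,z)+1$. If $|\pi(y)-\pi(z)|\ge1$ and $t$ lies between $\pi(y)$ and $\pi(z)$, then $(y,z)_{\gamma(t)}\le\frac12$. Every point of a geodesic $[y,z]$ projects within $1$ of the interval bounded by $\pi(y)$ and $\pi(z)$.
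\item[(b)] If $(y,z)_u\le c$ and $(y,z)_{u'}\le c$, then
$$d(u,u')\le|d(y,u)-d(y,u')|+2c+1.$$
\item[(c)] Suppose that $y=\gamma'(t_1)$ and $z=\gamma'(t_2)$, with $t_1<t_2$ and $\pi(z)\ge\pi(y)+1$. Put $\tau=\pi(y)-\rho(y)-t_1$. Then $d(\gamma'(t-\tau),\gamma(t))\le4$ for all $t\in[\pi(y),\pi(z)]$.
\item[(d)] Either $\pi(y)$ is within $1$ of $\pi(\gamma')$, or $\pi'(y)$ is within $1$ of $\pi'(\gamma)$.
\end{itemize}
\end{lemma}

\noindent Assertion (d) is the familiar inequality of Behrstock type \cite{Beh06}.

\begin{proof}
Assertion (a) is immediate from \eqref{proj2}. For (b), apply \eqref{four} to bound $d(u,u')+d(y,z)$, and use $d(u,z)\le d(y,z)-d(y,u)+2c$ and the same inequality for $u'$.

For (c), let $u=\gamma(t)$ and $u'=\gamma'(t-\tau)$. Then $d(y,u')=\rho(y)+t-\pi(y)$, which is within $1$ of $d(y,u)$ and at most $d(y,z)+1$. Hence $(y,z)_{u'}\le1$, and we conclude by (a) and (b).

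If the first alternative in (d) fails, then \eqref{proj2}, applied to $y$ and $\gamma'(\pi'(y))$, gives $d(y,\gamma')>d(y,\gamma)$. If the second fails we get the opposite inequality.
\end{proof}

We extend $\pi$ to the boundary, setting $\pi(\gamma^\pm)=\pm\infty$. By \eqref{proj2}, for any other $\xi\in\partial X$ we can choose a real number $\pi(\xi)$ such that every sequence $y_n\to\xi$ satisfies $|\pi(y_n)-\pi(\xi)|\le1$ for large $n$. We then have
$$(\xi,\gamma^\pm)_{\gamma(0)}=\max\{\pm\pi(\xi),0\}+O(1).$$
By (a), any line $\alpha$ projects within $2$ of the interval bounded by $\pi(\alpha^-)$ and $\pi(\alpha^+)$.

\subsection{Isometries and elementary subgroups}
Every isometry $g$ satisfies $d(x,g^2x)\le d(x,gx)+\|g\|+2\delta$ (see \cite[Lemma 8.20]{BCGS17}), and therefore
\begin{equation}\label{stable}
d(x,gx)\le\|g\|+2(g^{-1}x,gx)_x+1.
\end{equation}
For non-elliptic $g$ we put $g^\pm=\lim_{n\to\pm\infty}g^nx$. These points coincide when $g$ is parabolic. If $h$ is hyperbolic, an \emph{axis} of $h$ is a line $\gamma$ from $h^-$ to $h^+$. It satisfies
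\begin{equation}\label{axis}
d\big(h^k\gamma(t),\gamma(t+k\|h\|)\big)\le1\qquad\text{for all }k\in\mathbb Z,\ t\in\mathbb R.
\end{equation}
Indeed $h^k\gamma$ is uniformly $C\delta$-close to a shift of $\gamma$, and iterating $h^k$ shows that the shift is $k\|h\|$ up to $C\delta$. From \eqref{proj1} and \eqref{proj2} we deduce
\begin{gather}
|\rho(h^ky)-\rho(y)|\le1,\qquad\big|\pi(h^ky)-\pi(y)-k\|h\|\big|\le3,\label{shift}\\
d(y,hy)\ge2\rho(y)+\|h\|-5\qquad\text{if }\|h\|\ge4.\label{offaxis}
\end{gather}
Finally, the Bochi inequality of Breuillard and Fujiwara \cite[Theorem 1.4]{BF21} says, in our normalization, that for every finite set $T$ of isometries
\begin{equation}\label{bochi}
\max_{t\in T^2}\|t\|\ge2L(T)-2.
\end{equation}

A subgroup of $\Gamma$ is \emph{elementary} if its limit set has at most two points. We use freely the following consequences of discreteness (see \cite[Chapter 6]{DSU17} and \cite[Section 3]{Cou16}).
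\begin{itemize}
\item The elliptic elements are those of finite order. A non-elementary subgroup contains hyperbolic elements and a non-abelian free group.
\item An elementary subgroup is finite, parabolic or virtually cyclic, according as its limit set has zero, one or two points. Parabolic subgroups contain no hyperbolic element. An infinite subgroup of an elementary group has the same limit set.
\item A subgroup preserving a set of one or two boundary points is elementary. If $h$ is hyperbolic, the stabilizer $E(h)$ of $\{h^-,h^+\}$ is the maximal elementary subgroup containing $h$.
\end{itemize}

\begin{lemma}\label{nilpotent}
Finitely generated elementary subgroups of $\Gamma$ are virtually nilpotent.
\end{lemma}

\begin{proof}
It suffices to treat a parabolic group, with finite symmetric generating set $T$. Put $L_m=\max_{g\in T^m}d(x,gx)$. By \eqref{bochi} some point $z$ is moved less than $2$ by all of $T^{2m}$. For $g_1,g_2\in T^m$, apply \eqref{four} to $d(x,g_1g_2x)+d(g_1x,z)$. The three distances to $z$ which appear are within $2$ of $d(x,z)$, so $L_{2m}\le L_m+5$. Hence $L_m$ grows at most logarithmically. As the entropy is finite, $\#T^m$ grows at most polynomially, and Gromov's theorem \cite{Gro81} applies.
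\end{proof}

\section{Groups of bounded entropy}

\subsection{Packing of orbits}

\begin{prop}\label{packing}
Let $o\in X$, $w\in\Gamma$ and $r\ge100$. Assume that
$$(w^{-1}o,wo)_o\le10\qquad\text{and}\qquad l:=d(o,wo)\ge r+100.$$
Then $\Sigma_r(o)$ is covered by at most $9r\,e^{H(l+r)}$ left translates of $\Sigma_{100}(o)$.
\end{prop}

\begin{proof}
Choose a maximal $G\subset\Sigma_r(o)$ such that $d(go,g'o)>100$ for distinct $g,g'\in G$. Then $\Sigma_r(o)\subset G\,\Sigma_{100}(o)$, and we must bound $\#G$. Put $y_\pm=w^{\pm1}o$ and
$$G_\pm=\{g\in G\mid(g^{-1}y_\mp,y_\pm)_o\le12\},\qquad G_0=G\setminus(G_+\cup G_-).$$

\noindent\emph{Step 1: $\#G_0\le2r+1$.} For $g\in G_0$, hyperbolicity gives
$$10\ge(y_+,y_-)_o\ge\min\{12,\ (g^{-1}y_-,g^{-1}y_+)_o\}-2\delta,$$
so $(y_-,y_+)_{go}\le11$. By Lemma \ref{lemma-proj}(b), the numbers $d(y_-,go)$, for $g\in G_0$, differ pairwise by more than $1$. They all lie in $[l-r,l+r]$.

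\vspace{1mm}
\noindent\emph{Step 2: $\#G_\pm\le(2r+1)e^{H(l+r)}$.} By symmetry we consider only $G_+$. Put $v_g=wg$, so that $d(o,v_go)\in[l-r,l+r]$. It is enough to prove $\#G'\le e^{H(l+r)}$ for a subset $G'\subset G_+$ on which $d(o,v_go)$ varies by at most $1$.

Let $g,g'\in G'$. Since $(v_{g'}o,y_+)_o\ge l-r\ge100$ and $(v_g^{-1}o,y_+)_o\le12$, we have $(v_g^{-1}o,v_{g'}o)_o\le13$. Given $g_1,\dots,g_m\in G'$, the points $x_0=o$ and $x_i=v_{g_1}\cdots v_{g_i}o$ therefore satisfy
$$d(x_i,x_{i+1})\ge100,\qquad(x_{i-1},x_{i+1})_{x_i}\le13.$$
By descending induction on $i$ we get $(x_{i-1},x_m)_{x_i}\le14$. Indeed, this inequality for $i+1$ gives $(x_{i+1},x_m)_{x_i}\ge86$, and hyperbolicity at $x_i$ then gives it for $i$. In particular
$$(x_1,x_m)_o\ge d(o,x_1)-14.$$
Suppose that a second sequence $g_1',\dots,g'_m$ has the same endpoint $x_m$. Then $(x_1,x'_1)_o\ge\min\{d(o,x_1),d(o,x_1')\}-15$, whence $d(g_1o,g_1'o)=d(x_1,x_1')\le31$. So $g_1=g_1'$, and inductively the sequences coincide. Thus $(\#G')^m\le\#\Sigma_{m(l+r)}(o)$ for every $m$, which gives the bound.
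\end{proof}

\subsection{Margulis constant}

\begin{theo}[{\cite[Corollary 11.2]{BGT12}}]\label{BGT}
For every $P\ge1$ there is an integer $n(P)\geq 1$ with the following property. Let a group $G$ be generated by a finite symmetric set $T$. If a finite set $A\subset G$ satisfies $\#(A\cdot A)\le P\cdot\#A$ and $T^{n(P)}\subset A$, then $G$ is virtually nilpotent.
\end{theo}

\begin{theo}\label{escape}
There is $n_0=n_0(\kappa)$ such that, for every finite symmetric $T\subset\Gamma$ generating a non-elementary subgroup, some $t\in T^{n_0}$ has $\|t\|\ge18$.
\end{theo}

\begin{proof}
We may assume $\Gamma=\langle T\rangle$. Since $\Gamma$ contains a hyperbolic element, there is a least $m\geq1$ with $L(T^m)\ge10$. By \eqref{bochi} some $t\in T^{2m}$ has $\|t\|\ge18$. We show that $m\le n(P)$ for $P=1800e^{542H}$, so that $n_0=2n(P)$ works.

Assume $m\ge2$, and take $x$ moved less than $10$ by $T^{m-1}$. Then $\|t\|\le d(x,tx)<40$. By \eqref{offaxis}, $x$ is within $14$ of a point $o$ on an axis of $t$. Hence $T^{m-1}\subset A:=\Sigma_{100}(o)$. By \eqref{axis}, some power $w$ of $t$ satisfies $300\le d(o,wo)\le342$ and $(w^{-1}o,wo)_o\le2$. Proposition \ref{packing}, with $r=200$, gives $\#(A\cdot A)\le P\cdot\#A$. As $\Gamma$ is not virtually nilpotent, Theorem \ref{BGT} implies $m-1<n(P)$.
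\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-margulis}]
The space is $(\kappa/H)$-hyperbolic. After rescaling so that $\kappa/H=\delta_0$, we are in our normalization. Every word of length at most $n_0$ in $\Sigma_{1/n_0}(x)$ has asymptotic displacement at most $1$. So $\langle\Sigma_{1/n_0}(x)\rangle$ is elementary by Theorem \ref{escape}, and virtually nilpotent by Lemma \ref{nilpotent}. We take $\varepsilon=\kappa/(\delta_0n_0)$.
\end{proof}

\section{Isometries moving along a geodesic}

\subsection{The flux}
Fix a line $\gamma$ and $R>0$. For $s\ge1$ let
$$A(s)=\{g\in\Gamma\mid g\text{ moves both }\gamma(-R)\text{ and }\gamma(R)\text{ by at most }s\}.$$
These sets are symmetric, and $A(s)A(s')\subset A(s+s')$.

\begin{prop}\label{segment}
For every $c\ge1$ there is $K=K(\kappa,c)\geq1$ with the following property. Let $R\ge K$, and let $T\subset A(c)$ be a finite set in which every element $u$ satisfies one of these conditions:
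\begin{itemize}
\item[(a)] $\|u\|\le1/K$;
\item[(b)] $u=z'z^{-1}$, where $z,z'\in A(c)$ are conjugate by an element of $A(R/K)$.
\end{itemize}
Then $\langle T\rangle$ is elementary.
\end{prop}

\begin{proof}
Set
$$n=60n_0,\qquad P=2700e^{H(1305+c)},\qquad K=(C_0nc^2P)^2,$$
where $C_0$ is a large absolute constant. Every element to which we apply the estimates below lies in $A(R/100)$. The conditions are stable under inversion, so we may assume that $T$ is symmetric. Suppose that $\langle T\rangle$ is non-elementary, and put $o=\gamma(0)$.

\vspace{1mm}
\noindent\emph{Step 1: translation numbers.} Let $g\in A(s)$, with $s\le R/100$. Lemma \ref{lemma-proj}(c), applied to the points $g\gamma(\pm R)$ of $g\gamma$, gives a number $\tau(g)$ with $|\tau(g)|\le s+1$ and
$$d\big(g\gamma(t),\gamma(t+\tau(g))\big)\le4\qquad\text{for }|t|\le R/2.$$
So $g^{\pm1}o$ is within $4$ of $\gamma(\pm\tau(g))$. Together with \eqref{stable} this gives
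\begin{equation}\label{tau}
(g^{-1}o,go)_o\le8,\qquad|\tau(g)|\le\|g\|+21.
\end{equation}
Moreover, if $\rho(y)\le110$ and $|\pi(y)|\le R/2$, then
\begin{equation}\label{move}
\rho(gy)\le\rho(y)+4,\qquad|\pi(gy)-\pi(y)-\tau(g)|\le115.
\end{equation}

\noindent\emph{Step 2: the orbit is packed.} By Theorem \ref{escape}, some word of length at most $n$ in $T$ moves $o$ by at least $1000$. Each letter moves $o$ by at most $c+5$. So some prefix $w\in T^n$ satisfies
$$1000\le d(o,wo)\le1005+c.$$
Replacing $w$ by its inverse if necessary, we have $\tau(w)\ge900$.

Let $\mu(B)=\#\{g\in\Gamma\mid go\in B\}$, a $\Gamma$-invariant measure on $X$, and put $m_0=\#\Sigma_{100}(o)$. Proposition \ref{packing}, with $r=300$, shows that every ball of radius $150$ has measure at most $Pm_0$. Hence
\begin{equation}\label{slab}
\mu\{\rho\le110,\ |\pi|\le s\}\le3sPm_0\qquad\text{for }s\ge1.
\end{equation}

\noindent\emph{Step 3: an almost invariant cut-off.} Put $p=\gamma(-R)$, $q=\gamma(R)$ and
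$$\theta(y)=\inf\big\{\max\{d(p,p'),d(q,q')\}\ \big|\ p',q'\in X,\ (p',q')_y\le100\big\}.$$
Define $\varphi=\max\{0,1-4\theta/R\}$. Directly from the definition,
\begin{equation}\label{almostinv}
|\varphi(gy)-\varphi(y)|\le4s/R\qquad\text{for all }g\in A(s),\ y\in X,
\end{equation}
and $\varphi=1$ on $\overline B(o,100)$.

Let $\psi$ be equal to $\varphi$ on $\{|\pi|\le R/4\}$ and to zero elsewhere. If $\psi(y)>0$, there are $p',q'$ within $R/4$ of $p,q$ with $(p',q')_y\le100$. Then $\pi(p')+1\le\pi(y)\le\pi(q')-1$, and \eqref{proj2} gives $(p',q')_y\ge\rho(y)-1$. Thus $\psi$ vanishes outside $\{\rho\le101,\ |\pi|\le R/4\}$.

\vspace{1mm}
\noindent\emph{Step 4: the flux.} Let $\chi$ be the characteristic function of $\{\pi>101\}$, and define the finite sum
$$\Phi(g)=\frac1{Pm_0}\int\psi(y)\big(\chi(gy)-\chi(y)\big)\,d\mu(y).$$
We claim that, for $g\in A(s)$ and $g'\in A(s')$ with $s+s'\le R/100$,
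\begin{gather}
|\Phi(g)|\le C(|\tau(g)|+1),\label{flux1}\\
|\Phi(gg')-\Phi(g)-\Phi(g')|\le Css'/R,\label{flux2}\\
\Phi(w)\ge1/P.\label{flux3}
\end{gather}
By \eqref{move}, a point $y$ with $\rho(y)\le110$, $|\pi(y)|\le R/2$ and $\chi(gy)\ne\chi(y)$ belongs to
$$\Theta_g=\{\rho\le110,\ |\pi|\le|\tau(g)|+216\}.$$
So \eqref{flux1} follows from \eqref{slab}.

By the invariance of $\mu$,
$$\Phi(gg')-\Phi(g)-\Phi(g')=\frac1{Pm_0}\int\big(\psi(g'^{-1}y)-\psi(y)\big)\big(\chi(gy)-\chi(y)\big)\,d\mu(y).$$
Where the first factor is nonzero, \eqref{move} gives $\rho(y)\le105$ and $|\pi(y)|\le R/2$. The integrand is therefore supported in $\Theta_g$. For $y\in\Theta_g$, both $y$ and $g'^{-1}y$ lie in $\{|\pi|\le R/4\}$, where $\psi=\varphi$. Now \eqref{almostinv} and \eqref{slab} give \eqref{flux2}.

Finally, $\pi(wy)\ge\pi(y)+785$ whenever $\psi(y)>0$. So the integrand defining $\Phi(w)$ is non-negative, and it equals $1$ on $\overline B(o,100)$. This proves \eqref{flux3}.

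\vspace{1mm}
\noindent\emph{Conclusion.} For $u_1,\dots,u_j\in A(c)$ and $jc\le R/100$, iterating \eqref{flux2} gives
\begin{equation}\label{flux4}
\Big|\Phi(u_1\cdots u_j)-\sum_i\Phi(u_i)\Big|\le Cj^2c^2/K.
\end{equation}
Suppose that $u\in T$ satisfies (a), and take $j=\lceil\sqrt K\rceil$. Then $\|u^j\|\le1$, so $|\Phi(u^j)|\le C$ by \eqref{tau} and \eqref{flux1}. By \eqref{flux4}, $|\Phi(u)|\le Cc^2/\sqrt K$.

Suppose that $u$ satisfies (b), with $z'h=hz$ and $h\in A(R/K)$. Applying \eqref{flux2} to both products gives $|\Phi(z')-\Phi(z)|\le Cc/K$. Applying it to $uz=z'$ then gives $|\Phi(u)|\le Cc^2/K$.

Since $w\in T^n$, we obtain
$$\frac1P\le\Phi(w)\le\frac{Cnc^2}{\sqrt K}+\frac{Cn^2c^2}K,$$
which is false if $C_0$ is large enough.
\end{proof}

\subsection{Overlaps of axes}
The next theorem says that $\Gamma$ is weakly acylindrical in the sense of Delzant when $\nu(\Gamma)$ is finite. For pinched Hadamard manifolds, see \cite{WY23} and \cite[Section 4]{FT26} for bounds of this form.

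\begin{theo}\label{overlap}
There is $K_1=K_1(\kappa)\ge100$ with the following property. Let $h\in\Gamma$ be hyperbolic, with axis $\gamma$ and $\|h\|=\ell$. Then for every $g\in\Gamma\setminus E(h)$,
$$\diam\pi(g\gamma)\le\nu(\Gamma)\,\ell+K_1(\ell+1).$$
\end{theo}

\begin{proof}
We may assume that $\nu=\nu(\Gamma)$ is finite. Let $K=K(\kappa,24)$, $K_1=2K+100$ and $R=K(\ell+1)$, and suppose that the inequality fails. By Lemma \ref{lemma-proj}(c), we can parametrize $g\gamma$ as a line $\gamma'$ with $d(\gamma(t),\gamma'(t))\le4$ on an interval $J$ of length $2R+(\nu+3)\ell$. Shifting both parameters, we take $J=[-R-(\nu+2)\ell,\,R+\ell]$. The line $\gamma'$ is an axis of $h'=gh^{\pm1}g^{-1}$, for a suitable sign.

Put $z=h^{-1}h'$. By \eqref{axis}, $z$ moves $\gamma(t)$ by at most $10$ whenever $t,t+\ell\in J$. Hence $z_i=h^izh^{-i}$ belongs to $A(12)$ for $0\le i\le\nu+2$. Also $h\in A(R/K)$. So the elements
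$$u_i=z_{i+1}z_i^{-1}=h^iu_0h^{-i},\qquad0\le i\le\nu+1,$$
belong to $A(24)$ and satisfy condition (b) of Proposition \ref{segment}. They generate an elementary group $G$.

We claim that $\langle u_0,h\rangle$ is elementary. Otherwise $F=\langle u_0,\dots,u_\nu\rangle$ is infinite, by the definition of $\nu$. Then $F$ and $hFh^{-1}$ have the same limit set as $G$. This set is preserved by $h$ and by $u_0$, so $\langle u_0,h\rangle$ is elementary after all.

Thus $u_0=hzh^{-1}z^{-1}\in E(h)$, and so $zh^{-1}z^{-1}\in E(h)$. Comparing fixed points, we get $z\in E(h)$. Then $h'=hz\in E(h)$, and in the same way $g\in E(h)$, a contradiction.
\end{proof}

\subsection{Powers of a non-elliptic isometry}
The following estimate does not involve $\nu$.

\begin{prop}\label{disjoint}
There is $K_2=K_2(\kappa)\ge100$ with the following property. Let $h\in\Gamma$ be hyperbolic, with axis $\gamma$ and $\|h\|=\ell$. Let $D\ge K_2(\ell+1)$ and $W^\pm=\{y\in X\mid\pm\pi(y)\ge D\}$. Let $a\in\Gamma$ have infinite order.
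\begin{itemize}
\item[(a)] If $\pi(a^\pm)\le20$, then $a^kW^+\cap W^+=\emptyset$ for all $k\ne0$.
\item[(b)] If $|\pi(a^\pm)|\le20$, then either $a^kW^+\cap W^-=\emptyset$ for all $k\ge1$, or $a^kW^-\cap W^+=\emptyset$ for all $k\ge1$.
\end{itemize}
\end{prop}

\begin{proof}
If (a) fails, a nontrivial power $b$ of $a$ maps a point of $W^+$ into $W^+$. If (b) fails, a positive power $b$ maps a point of $W^+$ into $W^-$, and a positive power $b'$ maps a point of $W^-$ into $W^+$.

\vspace{1mm}
\noindent\emph{Step 1: a height function.} If $a$ is hyperbolic, let $Y$ be an axis of $a$. If $a$ is parabolic, \eqref{bochi} gives a point $z_0$ moved less than $2$ by $b$, and also by $b'$ in case (b). We then let $Y=\{a^jz_0\}$, with $j$ so large that $|\pi(a^jz_0)-\pi(a^+)|\le1$. For either type of $a$, the function $f=d(\cdot,Y)$ changes by at most $2$ under $b$ and $b'$. We have $\pi\le22$ on $Y$, and $|\pi|\le22$ on $Y$ in case (b). By \eqref{proj2} there is a number $f_0$ such that
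\begin{equation}\label{height}
f(y)=\rho(y)+|\pi(y)|+f_0+O(1),
\end{equation}
for $\pi(y)\ge30$ in case (a), and for $|\pi(y)|\ge30$ in case (b). Namely, $f_0=\inf_Y(\rho-\pi)$ in the first case and $f_0=\inf_Y\rho$ in the second.

\vspace{1mm}
\noindent\emph{Step 2: there is an absolute constant $c$ such that some nontrivial power $b_0$ of $a$ moves every $\gamma(t)$, $30\le t\le D$, by at most $c$.} Let $y\in W^+$ with $y'=by\in W^\epsilon$, where $\epsilon=+$ in case (a) and $\epsilon=-$ in case (b). Put $u=\gamma(\epsilon t)$ and $u'=b\gamma(t)$. By \eqref{height} and \eqref{proj1},
$$f(u')=t+f_0+O(1),$$
and both $d(y',u')=d(y,\gamma(t))$ and $d(y',u)$ are equal to $f(y')-t-f_0+O(1)$. Choose $z\in Y$ with $d(u',z)\le f(u')+1$. Then
$$d(y',u')+d(u',z)\le f(y')+O(1)\le d(y',z)+O(1),$$
so $(y',z)_{u'}=O(1)$. Also $(y',z)_u\le\frac12$, by Lemma \ref{lemma-proj}(a). Lemma \ref{lemma-proj}(b) now gives $d(b\gamma(t),\gamma(\epsilon t))=O(1)$.

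In case (a) we take $b_0=b$. In case (b), the same argument gives $d(b'\gamma(-t),\gamma(t))=O(1)$, and we take $b_0=b'b$.

\vspace{1mm}
\noindent\emph{Step 3: contradiction.} Let $K=K(\kappa,c+2)$, and take $K_2=CcK$ with $C$ large.

Suppose first that $\|b_0\|\le1/K$. Both $b_0$ and $hb_0h^{-1}$ move $\gamma(t)$ by at most $c+2$ for $30+\ell\le t\le D$, an interval of length at least $2K$. By Proposition \ref{segment} they generate an elementary group. So $h$ preserves $\{a^-,a^+\}$, and this set equals $\{h^-,h^+\}$. That is impossible, since $\pi(h^+)=+\infty$.

Suppose now that $\|b_0\|>1/K$. Then $Y$ is an axis of $a$, and $\|b_0^j\|\ge4$ for $j=\lceil4K\rceil$. Since $f(\gamma(D))\ge D-23$, inequality \eqref{offaxis} gives
$$2(D-23)-1\le d\big(\gamma(D),b_0^j\gamma(D)\big)\le jc,$$
contrary to the choice of $K_2$.
\end{proof}

\section{Free subgroups and sub-semigroups}

In this section we prove Theorem \ref{main}. For (i) and (ii), we take $h\in S^{n_0}$ with $\ell=\|h\|\ge18$, as given by Theorem \ref{escape}, and an axis $\gamma$ of $h$. We set
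$$w=h^{N_0},\qquad N_0=\lceil100(K_1+K_2)\rceil.$$
Thus $\|w\|\ge50K_i(\ell+1)$ for $i=1,2$.

\subsection{Ping-pong}

\begin{lemma}\label{pingpong}
Let $v$ be a hyperbolic isometry with axis $\lambda$, let $a$ be an isometry, and let $D\ge100$. Assume that $\pi_\lambda(a^k\lambda)\subset[-D,D]$ for all $k\ne0$.
\begin{itemize}
\item[(a)] If $\|v\|\ge2D+6$, then $\{a,v\}$ is a basis of a free group.
\item[(b)] If $\|v\|\ge5D$ and $a$ is hyperbolic, then the orbit maps of this group are quasi-isometric embeddings.
\end{itemize}
\end{lemma}

\begin{proof}
We write $\pi,\rho$ for $\pi_\lambda,\rho_\lambda$. Let $U=\{|\pi|\le D+1\}$ and $V=X\setminus U$. Lemma \ref{lemma-proj}(d), for the lines $\lambda$ and $a^{-k}\lambda$, gives $a^kV\subset U$ for $k\ne0$. By \eqref{shift}, $v^mU\subset V$ for $m\ne0$. The ping-pong lemma gives (a).

Let $y=\lambda(t)$ and $z=a^k\lambda(t')$, with $k\ne0$. By \eqref{proj1}, both $|t|$ and $|t'|$ are at most $d(y,z)+D+1$. Hence
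$$|k|\,\|a\|\le d(\lambda(0),a^k\lambda(0))\le3\,d(\lambda,a^k\lambda)+2D+2.$$
For $y\in U$ and $k,m\ne0$, we then get from \eqref{proj2} and \eqref{shift}
\begin{align*}
\rho(a^kv^my)=d(v^my,a^{-k}\lambda)&\ge\rho(v^my)+|\pi(v^my)|-D+d(\lambda,a^k\lambda)-1\\
&\ge\rho(y)+\tfrac13\big(|m|\,\|v\|+|k|\,\|a\|\big).
\end{align*}
Also $a^kv^my\in U$, so this estimate can be iterated. After adding at most one letter at each end, every nonempty reduced word is a product of blocks $a^kv^m$. This proves (b).
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}
Since $\langle a,w\rangle$ is non-elementary, the numbers $\pi(a^\pm)$ are finite. Replacing $h$ by $h^{-1}$ if necessary, and shifting the parameter of $\gamma$, we may assume
$$\pi(a^-)\le\pi(a^+)=0.$$
Let $D=K_2(\ell+1)$, and let $W^\pm$ be as in Proposition \ref{disjoint}. It is enough to prove that, for some sign $\epsilon$,
\begin{equation}\label{semigroup}
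a^kW^\epsilon\subset\{|\pi|<D\}\qquad\text{for all }k\ge1.
\end{equation}
Indeed, put $Z=\bigcup_{k\ge0}a^kW^\epsilon$. Then $w^\epsilon Z\subset W^\epsilon$ by \eqref{shift}. So $aZ$ and $w^\epsilon Z$ are disjoint subsets of $Z$, and $a,w^\epsilon$ freely generate a free semigroup.

If $\pi(a^-)\ge-20$, then \eqref{semigroup} follows from Proposition \ref{disjoint}: use (a) for $h$ and for $h^{-1}$, together with (b).

If $\pi(a^-)<-20$, then $a$ is hyperbolic. By Lemma \ref{lemma-proj}(c), it has an axis $\alpha$ with $d(\alpha(t),\gamma(t))\le4$ for $-19\le t\le-1$. For $-13\le t\le-1$ we claim that
$$\pi(y)\ge t\ \Rightarrow\ \pi_\alpha(y)>t-6,\qquad\pi_\alpha(y)\ge t\ \Rightarrow\ \pi(y)>t-6.$$
If the first implication failed, \eqref{proj1} would give
$$d(y,\gamma(t-6))-d(y,\gamma(t))\ge5,\qquad d(y,\alpha(t-6))-d(y,\alpha(t))\le-5,$$
whereas these two differences agree up to $8$. The second implication is symmetric.

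So for $y\in W^+$ and $k\ge1$ we get successively $\pi_\alpha(y)>-7$, then $\pi_\alpha(a^ky)>-10$ by \eqref{shift}, and then $\pi(a^ky)>-16$. Proposition \ref{disjoint}(a) gives $\pi(a^ky)<D$. Thus \eqref{semigroup} holds with $\epsilon=+$. \qed

\subsection{Proof of Theorem \ref{main}(ii)}
Now $\nu(\Gamma)=0$, and $E(h)$ is cyclic. So the hypothesis means that $a\notin E(h)$. Put $D=K_1(\ell+1)$ and $o=\gamma(0)$.

\vspace{1mm}
\noindent\emph{Step 1: for $b\in\Gamma\setminus E(h)$, every point of $\pi(b\gamma)$ is within $3D$ of $\pi(b^+)$.} The sets $I=\pi(b\gamma)$ and $I'=\pi(b^{-1}\gamma)$ have diameter at most $D$, by Theorem \ref{overlap}. By Lemma \ref{lemma-proj}(d), for each $j$, either $\pi(b^jo)$ is within $1$ of $I'$, or $\pi(b^{j+1}o)$ is within $1$ of $I$.

If the distance between $I$ and $I'$ exceeds $2$, induction shows that $\pi(b^jo)$ is within $1$ of $I$ for all $j\ge1$. So $\pi(b^+)$ is within $2$ of $I$. Otherwise $I\cup I'$ has diameter at most $2D+2$, and $\pi(b^+)$ is within $2$ of this set. The claim follows in both cases.

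\vspace{1mm}
\noindent\emph{Step 2: a Nielsen move.} Choose $m\in\mathbb Z$ with
$$\big|\pi(a^{-1}o)-m\|w\|-\pi(ao)\big|\le\|w\|/2,$$
and put $b=aw^m\notin E(h)$. By \eqref{axis} and \eqref{shift}, there are $p\in\pi(b\gamma)$ and $q\in\pi(b^{-1}\gamma)$ with $|p-q|\le\|w\|/2+5$.

As $\Gamma$ is torsion-free, $b$ is non-elliptic and no nontrivial power of $b$ lies in $E(h)$. By Step 1, $\pi(b^k\gamma)$ lies within $6D$ of $p$ for $k>0$, and within $6D$ of $q$ for $k<0$. All these sets therefore lie in an interval of length $\|w\|/2+12D+5\le\|w\|-6$. After centering this interval at $0$, Lemma \ref{pingpong}(a) shows that $\{b,w\}$ is a free basis. Hence so is $\{a,w\}$. \qed

\subsection{Proof of Theorem \ref{main}(iii)}
We first find two axes with a controlled overlap. The following statement keeps the contributions of $\nu=\nu(\Gamma)$ and of $\kappa$ separate.

\begin{prop}\label{goodpair}
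There is $N_1=N_1(\kappa)$ with the following property. There exist integers $m,M\geq1$ with $mM\le3\nu+N_1$, a hyperbolic element $h\in S^m$ with axis $\gamma$, and $g\in S^{N_1}$, such that $D=M\|h\|$ satisfies
$$D\ge K_2(\|h\|+1)\qquad\text{and}\qquad\diam\pi(g^{\pm1}\gamma)\le D.$$
\end{prop}

\begin{proof}
Let $K=K(\kappa,30)$. Suppose first that some $h\in S^3$ has $\|h\|\ge1/K$. Choose $g\in S\setminus E(h)$. By Theorem \ref{overlap} we can take $m=3$ and $M=\nu+\lceil(K_1+K_2)(K+1)\rceil$.

Assume from now on that $\|t\|<1/K$ for all $t\in S^3$. By \eqref{bochi}, some $x$ is moved less than $2$ by $S$. Take $h\in S^{n_0}$ with $\ell=\|h\|\ge18$, and parametrize its axis so that $\pi(x)=0$. Then $\ell\le2n_0$ and, by \eqref{offaxis}, $o=\gamma(0)$ is within $n_0$ of $x$.

\vspace{1mm}
\noindent\emph{Step 1: there are $f_+,f_-\in S^2$ with $|\pi(f_\pm h^\pm)|\le2K+2$.} By symmetry we only construct $f_+$. Suppose that it does not exist. For $f\in S^2$, let $\epsilon_f$ be the sign of $\pi(fh^+)$. Take $z$ so far along $\gamma$ that $\epsilon_f\pi(fz)\ge2K+1$ for all $f\in S^2$. For $1\le t\le2K+1$, Lemma \ref{lemma-proj}(a) and $d(x,fx)\le4$ give
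$$(x,fz)_{f\gamma(t)}\le\tfrac92,\qquad(x,fz)_{\gamma(\epsilon_ft)}\le\tfrac12.$$
The distances from $x$ to $f\gamma(t)$ and to $\gamma(\epsilon_ft)$ differ by at most $5$. So $d(f\gamma(t),\gamma(\epsilon_ft))\le15$, by Lemma \ref{lemma-proj}(b).

Put $U=\{1\}$ if $\epsilon_s=+$ for all $s\in S$. Otherwise put $U=\{1,s_0\}$, where $s_0\in S$ has $\epsilon_{s_0}=-$. For each $s\in S$ and $u\in U$, choose $u'\in U$ with $\epsilon_{u'}=\epsilon_{su}$. Let $T\subset S^3$ be the set of the elements $u'^{-1}su$. They move $\gamma(1)$ and $\gamma(2K+1)$ by at most $30$, and have asymptotic displacement less than $1/K$. By Proposition \ref{segment}, $\langle T\rangle$ is elementary. But $SU\subset UT$, so $\langle S\rangle=U\langle T\rangle$. Thus $\langle T\rangle$ has index at most $2$ in a non-elementary group, a contradiction.

\vspace{1mm}
\noindent\emph{Step 2: the element $g$.} We write $B$ for quantities of size $O(K+n_0)$, independent of the integer $j$ below. Let $\xi,\eta$ range over $\{h^-,h^+\}$. The elements $f_\pm$ move $o$ by at most $B$, and Step 1 gives $(f_\pm h^\pm,\xi)_o\le B$.

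Applying $f_-^{-1}$ we get $(h^-,f_-^{-1}\xi)_o\le B$, that is, $\pi(f_-^{-1}\xi)\ge-B$. By \eqref{shift}, $(h^jf_-^{-1}\xi,h^+)_o\ge j\ell-B$ for $j\ge1$. So $g=f_+h^jf_-^{-1}$ satisfies
$$(g\xi,f_+h^+)_o\ge j\ell-B,\qquad\text{while}\qquad(f_+h^+,\eta)_o\le B.$$
For a sufficiently large $j=O(K+n_0)$, hyperbolicity gives $(g\xi,\eta)_o\le B$. Then also $(\xi,g^{-1}\eta)_o\le B+d(o,go)$. So the endpoints of $g^{\pm1}\gamma$, and hence these whole lines, project into an interval whose length is bounded in terms of $\kappa$. The word length of $g$ is bounded in the same way. We can therefore take $m=n_0$, and $M$ depending only on $\kappa$.
\end{proof}

Let $h,g,M,D$ be as in Proposition \ref{goodpair}. Put $h'=ghg^{-1}$, with axis $\gamma'=g\gamma$ and projection $\pi'$. Shift the parameters so that $\pi(\gamma')$ and $\pi'(\gamma)$ are contained in $[-D/2,D/2]$. We define
$$w_1=h^{3M}h'^{\,5M}h^{-3M},\qquad w_2=h^{-3M}h'^{\,5M}h^{3M},\qquad w_3=h'^{\,3M}h^{5M}h'^{-3M}.$$
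These words have length at most $11mM+4N_1\le33\nu+15N_1$, and $\|w_i\|=5D$.

By Lemma \ref{lemma-proj}(d), the three subsets of $\partial X$
$$V_1=\{\pi>D/2+5\},\qquad V_2=\{\pi<-D/2-5\},\qquad V_3=\{\pi'>D/2+5\}$$
are pairwise disjoint. Given $a\in\Gamma$ of infinite order, some $V_i$ contains neither $a^+$ nor $a^-$. We show that $w_i$ has the required properties. We may assume $i=1$, since the other cases follow by replacing $h$ with $h^{-1}$, or by exchanging $h$ and $h'$.

Let $W=\{\pi\ge3D/2\}$. Proposition \ref{disjoint}(a), with the parameter shifted by $D/2-15$, gives $a^kW\cap W=\emptyset$ for $k\ne0$. The axis $\lambda=h^{3M}\gamma'$ of $w_1$ lies in $\{\pi\ge5D/2-3\}\subset W$. So every $y\in a^k\lambda$, with $k\neq0$, has $\pi(y)<3D/2$, which is at distance more than $1$ from $\pi(\lambda)$. By Lemma \ref{lemma-proj}(d), $\pi_\lambda(y)$ is within $1$ of
$$\pi_\lambda(\gamma)=\pi'(h^{-3M}\gamma)\subset[-D/2-2,\,D/2+2].$$
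Thus $\pi_\lambda(a^k\lambda)\subset[-D,D]$ for all $k\ne0$, and Lemma \ref{pingpong} applies. This completes the proof of Theorem \ref{main}, with $N=\max\{n_0N_0,15N_1\}$. \qed

\section{Applications}

\subsection{Growth and systolic estimates}

\begin{proof}[Proof of Corollary \ref{cor-collar}]
Let $S$ be a finite symmetric set generating a non-elementary subgroup. Take $w$ as in Theorem \ref{main}, and $s\in S\setminus E(w)$. By part (i) of the theorem, applied to $a=sws^{-1}$, the set $S^{N'}$ contains free generators of a free semigroup. So $\#S^{kN'}\ge2^k$ for all $k$, which proves (i).

For (ii), take $S=\{1,a^{\pm1},b^{\pm1}\}$. The element $a$ lies outside $E(w)$ or outside $E(sws^{-1})$. So it generates a free semigroup with some $v\in S^{N'}$. Put $l_1=d(x,ax)$ and $l_2=d(x,vx)\le N'r$. For every $\sigma>H$,
$$\sum_{k\ge0}\big(e^{-\sigma l_1}+e^{-\sigma l_2}\big)^k\le\sum_{g\in\Gamma}e^{-\sigma d(x,gx)}<\infty.$$
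Hence $e^{-Hl_1}+e^{-Hl_2}\le1$, and $Hl_1\ge1-e^{-Hl_1}\ge e^{-N'Hr}$.
\end{proof}

\subsection{The role of torsion}
Given $u,h\in\Gamma$, we put $F_j=\langle h^iuh^{-i}\mid0\le i<j\rangle$.

\begin{proof}[Proof of Theorem \ref{sharp}]
The upper bound is Theorem \ref{main}(iii), applied to $a=w_1$. For the lower bound, suppose that $\langle u,h\rangle$ is non-elementary and $F_m$ is finite. Let $S=\{1,u^{\pm1},h^{\pm1}\}$ and $v_1,v_2\in S^r$. The commutator $[v_1,v_2]$ is a word of length at most $4r$ with exponent sum zero in $h$. The partial sums of these exponents lie in an interval of length at most $2r$. So $[v_1,v_2]$ belongs to a conjugate of $F_{2r+1}$. If $2r+1\le m$ it has finite order, and $\{v_1,v_2\}$ is not a free basis. Therefore $\mathcal N(\Gamma)\ge m/2$.
\end{proof}

\begin{prop}\label{prop-nu}
If the finite subgroups of $\Gamma$ have order at most $q$, then $\nu(\Gamma)\le\log_2q$. If $X$ is a Hadamard manifold, then $\nu(\Gamma)\le\dim X$.
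\end{prop}

\begin{proof}
Let $\langle u,h\rangle$ be non-elementary, with $F_m$ finite. No finite group containing $u$ is normalized by $h$, since otherwise $\langle u,h\rangle$ would be virtually cyclic.

If $F_j=F_{j+1}$ for some $j<m$, then $hF_jh^{-1}\subset F_j$, so $h$ normalizes the finite group $F_{j+1}\ni u$. Hence $F_0\subset\dots\subset F_m$ is strictly increasing, and $\#F_m\ge2^m$.

In a Hadamard manifold the sets $\Fix(F_j)$, for $j\le m$, are nonempty, closed, connected, totally geodesic submanifolds. Suppose that two consecutive ones have the same dimension. Then $\Fix(F_j)=\Fix(F_{j+1})\subset h\Fix(F_j)$, and this inclusion is an equality by dimension. So $h$ normalizes the pointwise stabilizer of $\Fix(F_{j+1})$ in $\Gamma$, which is finite and contains $u$. Hence the dimensions decrease strictly, and $m\le\dim X$.
\end{proof}

\begin{ex}
The invariant $\nu$ is not bounded in terms of $\kappa$ (compare \cite[Proposition 12.2]{BF21}). Let $\Gamma_m$ be the HNN extension of $(\mathbb Z/2)^m=\langle e_1,\dots,e_m\rangle$ with relations $te_it^{-1}=e_{i+1}$ for $i<m$. It acts discretely and cocompactly on its $4$-regular Bass--Serre tree, with entropy $\log3$. The pair $u=e_1$, $h=t$ and Proposition \ref{prop-nu} give $\nu(\Gamma_m)=m$.
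\end{ex}

\subsection{The role of entropy}

\begin{ex}\label{ex-entropy}
The function $N(\kappa)$ is necessarily unbounded, even for torsion-free groups. We use the following case of a theorem of Ol'shanskii \cite[Theorem 2]{Ols93}. Given finitely many non-cyclic finitely generated subgroups of a free group $F$ of rank two, there is a torsion-free, non-elementary hyperbolic quotient $\Gamma$ of $F$ onto which each of them surjects.

Let $S$ be the standard symmetric generating set of $F$, and fix $r$. Apply the theorem to the subgroups $\langle v_1,v_2\rangle$, for all non-commuting $v_1,v_2\in S^r$, and to a non-cyclic finitely generated subgroup of $[F,F]$. Then $\Gamma$ is perfect, so it is not free. Any two elements in the image of $S^r$ either commute or generate $\Gamma$. Thus, for the action on its Cayley graph, $\mathcal N(\Gamma)>r$ although $\nu(\Gamma)=0$.
\end{ex}

\end{document}
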